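\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\title{\textbf{Valid and Efficient Confidence Limits for\\
Linear Combinations of Variances}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many parameters of random effects models are linear combinations of expected
mean squares. The standard confidence limits for them, including the modified
large-sample limits of Graybill and Wang, are supported by asymptotics and
numerical studies. In this paper we prove that the Graybill--Wang upper limit
attains its nominal coverage at every confidence level of 95\% or more, for any
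number of mean squares and any degrees of freedom, whereas the lower limit does
not. We also prove a finite-sample version of Wilks' theorem for this problem.
Profile likelihood limits with the critical value of a single mean square are
valid for coefficients of arbitrary signs at every level above 50\%, and this
critical value cannot be lowered. The results give two-sided intervals in closed
form that have guaranteed coverage and asymptotically efficient length.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a balanced analysis of variance with normal random effects, the information
about variability is carried by independent mean squares. Each is a multiple of a
chi-square variable, so inference on a single expected mean square is exact. The
quantities of scientific interest, however, usually involve several of them.
Examples are a variance component, the total variance of a measurement system,
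and an intraclass correlation. For such parameters the distributions of the
natural statistics depend on unknown variance ratios.

This problem has been studied for a long time. \citet{sat} and \citet{welch}
proposed approximations based on moments and series expansions. \citet{gw}
introduced the modified large-sample (MLS) method for nonnegative coefficients,
and \citet{howe} and \citet{ting} gave related limits for coefficients of both
signs. These limits are the basis of the monograph of \citet{bg}, and MLS is the
default method for confidence limits in the SAS procedure VARCOMP. Their coverage
has been examined by numerical integration and simulation, and asymptotically by
\citet{lsc}. Finite-sample guarantees are available for the Tukey--Williams
interval, which concerns a difference of two expected mean squares
\citep{williams,wang}, and for projections of simultaneous confidence regions
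\citep{khuri}, which lose efficiency as the number of mean squares grows.

Two basic questions have, to our knowledge, remained open. The first is whether
the Graybill--Wang upper limit always has the coverage that the numerical studies
suggest. The second is whether a general linear combination admits explicit
limits that are valid in finite samples and asymptotically as short as the
large-sample limits. We answer the first affirmatively at all levels of 95\% or
more, and the second at all levels above 50\%. The second answer rests on a sharp
inequality for weighted sums of chi-square variables. The closest inequalities
that we know are the signed likelihood root bounds for a single gamma variable
\citep{har} and the extremal bounds of \citet{sb}, who fix the mean of the sum
rather than its likelihood ratio.

Section~\ref{sec:example} illustrates the problem with an example, and
Section~\ref{sec:review} recalls the MLS and likelihood limits. The main results
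are stated in Section~\ref{sec:main} and applied to some common models in
Section~\ref{sec:models}. Section~\ref{sec:conclusion} discusses what is left
open. All the theorems are proved in the appendix.

\section{A Motivating Example}\label{sec:example}

Suppose that each of $k$ instruments takes three normal measurements of its own
specimen. Instrument $i$ has variance $\theta_i$, and the parameter of interest
is $\gamma=k^{-1}\sum_i\theta_i$. The sample variances are $X_i=\theta_iV_i$,
where the $V_i$ are independent standard exponential variables. With
$\|X\|^2=\sum_iX_i^2$, the Graybill--Wang interval with nominal error $\alpha$ on
each side is
\[
 \left[\overline X-G\|X\|/k,\ \overline X+H\|X\|/k\right],\qquad
 G=1+\frac1{\log\alpha},\quad H=-\frac1{\log(1-\alpha)}-1 .
\]
Both limits become exact when one variance dominates the others.

Now let the $\theta_i$ be equal. The lower limit exceeds $\gamma$ if and only if
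$\sum_i(V_i-1)>G\|V\|$. Since $\mathbb EV_i^2=2$, the probability of this event
tends to $1-\Phi(\sqrt2\,G)$ as $k\to\infty$, where $\Phi$ is the standard normal
c.d.f. For $\alpha=0.025$ we have $G\approx0.729$, and the limit is about $0.15$.
Exactness in the extreme cases therefore does not imply validity.

The results below show that the upper limit never fails in this way: its error is
at most $\alpha$ for all $k$ and all $\theta_1,\ldots,\theta_k$. They also repair
the lower limit. Replacing $0.729$ by $1.96$ gives an interval whose coverage is
always at least 95\%.

\section{A Brief Review of MLS and Likelihood Limits}\label{sec:review}

Let $X_i=\theta_iV_i$, $i=1,\ldots,k$, where the $V_i\sim\chi^2_{\nu_i}/\nu_i$ are
independent and the $\nu_i$ are positive integers. We write $a_i=\nu_i/2$, denote
the $\alpha$ quantile of $\chi^2_\nu/\nu$ by $q_\nu(\alpha)$, and put
$z_\alpha=\Phi^{-1}(1-\alpha)$. Throughout, $0<\alpha<1/2$, so that
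$q_\nu(\alpha)<1$. The parameter $\gamma=\sum_ic_i\theta_i$, with $c\ne0$, is
estimated by $\hat\gamma=\sum_ic_iX_i$.

\paragraph{Large-sample limits}
The variance of $\hat\gamma$ is $\sum_ic_i^2\theta_i^2/a_i$, which is the
Cram\'er--Rao bound. The large-sample limits are $\hat\gamma\pm z_\alpha\hat s$,
where $\hat s^2=\sum_ic_i^2X_i^2/a_i$.

\paragraph{MLS limits}
For $c_i\ge0$, \citet{gw} adjusted the constants in these limits so that they are
exact when only one term is present. Their upper limit is
\begin{equation}\label{eq:gw}
 U_{\rm GW}(X)=\hat\gamma+\Big\{\sum_i(H_ic_iX_i)^2\Big\}^{1/2},
 \qquad H_i=\frac1{q_{\nu_i}(\alpha)}-1 .
\end{equation}
Their lower limit subtracts the same square root, with $1-1/q_{\nu_i}(1-\alpha)$
in place of $H_i$.

\paragraph{Likelihood limits}
Let $D(v)=v-1-\log v$. The log-likelihood at $\theta$ falls short of its maximum
by $\sum_ia_iD(X_i/\theta_i)$. Profile likelihood limits are the extreme values
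of the parameter over the set where this sum is at most a constant $\kappa$.
Wilks' theorem suggests $\kappa=z_\alpha^2/2$, which is too small for an upper
limit even when $k=1$.

\section{Inference for Combinations of Variances}\label{sec:main}

In this section we first state an inequality for half-spaces. We then derive the
validity and efficiency of the likelihood limits, and finally turn to the
Graybill--Wang limit.

\subsection{Model Specification}

The setting is as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
Observations & $X_i=\theta_iV_i$, $i=1,\ldots,k$\\
Pivots & $V_i\sim\chi^2_{\nu_i}/\nu_i$, independent\\
Parameter space & $\theta\in(0,\infty)^k$\\
Target & $\psi(\theta)$, in particular $\gamma=\sum_ic_i\theta_i$\\
\bottomrule
\end{tabular}
\end{center}

\begin{defn}
A statistic $U(X)$ is a \emph{valid} upper limit for $\psi$ at level $1-\alpha$
if $P_\theta\{U(X)\ge\psi(\theta)\}\ge1-\alpha$ for all $\theta$. A statistic $L$
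is a valid lower limit for $\psi$ if $-L$ is a valid upper limit for $-\psi$.
\end{defn}

A valid lower limit and a valid upper limit form an interval with coverage at
least $1-2\alpha$. Define
\[
 \kappa_\nu(\alpha)=\frac\nu2D(q_\nu(\alpha)),\qquad
 \kappa_\infty(\alpha)=\frac{z_\alpha^2}2,\qquad
 \mathcal B_\kappa=\Big\{v\in(0,\infty)^k:\sum_ia_iD(v_i)\le\kappa\Big\}.
\]
Thus $\kappa_\nu(\alpha)$ is the exact critical value for an upper limit based on
one mean square. By the central limit theorem it tends to $\kappa_\infty(\alpha)$
as $\nu\to\infty$. The set $\mathcal B_\kappa$ is compact and convex.

\subsection{An Inequality for Half-Spaces}

The set $\mathcal B_\kappa$ has small probability when $k$ is large and $\kappa$
is fixed. Nevertheless, every half-space containing it has large probability.

\begin{thm}\label{thm:half}
Let $b\in\mathbb R^k\setminus\{0\}$, and let $\nu_0\in\{1,2,\ldots,\infty\}$ satisfy
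$\nu_i\ge\nu_0$ whenever $b_i>0$. If $\kappa=\kappa_{\nu_0}(\alpha)$, then
\[
 P\Big(b'V\le\min_{v\in\mathcal B_\kappa}b'v\Big)\le\alpha .
\]
\end{thm}

Equality holds when $b$ has one nonzero entry, which is positive and has
$\nu_i=\nu_0$. A single chi-square variable is therefore the least favorable
case.

\subsection{Interval Estimators and Their Validity}

Recall that a function is quasi-convex if its sublevel sets are convex.

\begin{thm}\label{thm:lr}
Let $\psi$ be continuous and quasi-convex on $(0,\infty)^k$. Let
$\nu_0\in\{1,2,\ldots,\infty\}$ be such that $\psi$ is nonincreasing in $\theta_i$
whenever $\nu_i<\nu_0$, and put $\kappa=\kappa_{\nu_0}(\alpha)$. Then
\[
 U_{\rm LR}(X)=\max\Big\{\psi(\theta):\sum_ia_iD(X_i/\theta_i)\le\kappa\Big\}
\]
is a valid upper limit for $\psi$ at level $1-\alpha$.
\end{thm}

The choice $\nu_0=\min_i\nu_i$ is always allowed. If $\psi$ is linear, or a ratio
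of linear functions with positive denominator, then the theorem applies to both
$\psi$ and $-\psi$ and gives a two-sided interval. For $\psi=\gamma$ we always take
\[
 \nu_0=\min\{\nu_i:c_i>0\},
\]
with $\nu_0=\infty$ if no coefficient is positive. In this case the maximization
can be avoided.

\begin{cor}\label{cor:closed}
Let $\kappa=\kappa_{\nu_0}(\alpha)$. For $c_i>0$ let $M_i$ be the positive root
of $a_iD(1/(1+M_i))=\kappa$, and for $c_i\le0$ let $M_i=(2\kappa/a_i)^{1/2}$. Then
\[
 U_{\rm C}(X)=\hat\gamma+\Big\{\sum_i(M_ic_iX_i)^2\Big\}^{1/2}
\]
satisfies $U_{\rm C}\ge U_{\rm LR}$, and is a valid upper limit for $\gamma$ at
level $1-\alpha$.
\end{cor}

\begin{rem}\label{rem:two}
Suppose that all $c_i\ge0$. Applying the corollary to $-\gamma$ shows that the
large-sample lower limit $\hat\gamma-z_\alpha\hat s$ is valid in finite samples.
If in addition the $\nu_i$ are equal, then $U_{\rm C}=U_{\rm GW}$, so that the
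Graybill--Wang upper limit is valid for every $\alpha<1/2$.
\end{rem}

\subsection{Sharpness and Efficiency}

The next result shows that the critical value cannot be reduced, and that the
guarantee costs nothing to first order.

\begin{thm}\label{thm:eff}
Let $U$ be either $U_{\rm LR}$ or $U_{\rm C}$ for $\gamma$.
\begin{enumerate}
\item[(a)] If some $c_i>0$, then $\inf_\theta P_\theta(U\ge\gamma)=1-\alpha$, and
$U$ is not valid for any smaller $\kappa$.
\item[(b)] Fix $\alpha$ and let $\min_i\nu_i\to\infty$. Then
$(U-\hat\gamma)/(z_\alpha\hat s)\to1$ uniformly in $k$, $c$ and the data, and
$P_\theta(U\ge\gamma)\to1-\alpha$ uniformly in $k$, $c$ and $\theta$.
\end{enumerate}
\end{thm}

For comparison, projecting a $k$-dimensional likelihood confidence region
replaces $z_\alpha$ by the square root of a $\chi^2_k$ quantile.

\subsection{Validity of the Graybill--Wang Limit}

When the degrees of freedom differ, \eqref{eq:gw} calibrates each mean square
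separately, and Corollary~\ref{cor:closed} no longer covers it. A different
argument gives the following result.

\begin{thm}\label{thm:gw}
Let $\alpha\le0.05$. For all $k$, all $\nu_1,\ldots,\nu_k$ and all nonzero $c$
with nonnegative entries,
\[
 \inf_\theta P_\theta(U_{\rm GW}\ge\gamma)=1-\alpha .
\]
\end{thm}

Together with Remark~\ref{rem:two}, this shows that
$[\hat\gamma-z_\alpha\hat s,\ U_{\rm GW}]$ has coverage at least $1-2\alpha$ at
every two-sided level of 90\% or more.

\section{Common Models Viewed as Combinations of Variances}\label{sec:models}

\subsection{The One-Way Random Effects Model}

Consider $p\ge2$ groups of $n\ge2$ observations, with between-group variance
$\sigma_a^2$ and error variance $\sigma_e^2$. Here
$\theta_1=\sigma_e^2+n\sigma_a^2$, $\theta_2=\sigma_e^2$, $\nu_1=p-1$ and
$\nu_2=p(n-1)$. For $\sigma_a^2=(\theta_1-\theta_2)/n$,
Corollary~\ref{cor:closed} gives the valid limits
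\begin{align*}
 L&=n^{-1}\Big[X_1-X_2-\big\{4\kappa_{\nu_2}(\alpha)X_1^2/\nu_1+H_2^2X_2^2\big\}^{1/2}\Big],\\
 U&=n^{-1}\Big[X_1-X_2+\big\{H_1^2X_1^2+4\kappa_{\nu_1}(\alpha)X_2^2/\nu_2\big\}^{1/2}\Big].
\end{align*}
The total variance $\{\theta_1+(n-1)\theta_2\}/n$ is covered by
Theorem~\ref{thm:gw} and Remark~\ref{rem:two}.

\subsection{The Two-Way Reliability Model}

Suppose that each of $p\ge2$ random subjects is scored once by each of $r\ge2$
random raters. Let $\theta_1,\theta_2,\theta_3$ be the expected mean squares for
subjects, raters and error. The intraclass correlation is
\[
 \psi(\theta)=\frac{p(\theta_1-\theta_3)}{p\theta_1+r\theta_2+(pr-p-r)\theta_3}.
\]
The denominator is positive, so Theorem~\ref{thm:lr} with $\nu_0=\min(p,r)-1$
gives a valid profile likelihood interval.

\subsection{The Model with Dependent Variance Estimators}

Let $\nu S$ be Wishart with $\nu$ degrees of freedom and covariance matrix
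$\Sigma$, and let $\gamma=\tr(C\Sigma)$ for a positive semidefinite matrix $C$.
Dependent estimators of this kind were considered by \citet{lsc}. If the
$\lambda_i\ge0$ are the eigenvalues of $\Sigma^{1/2}C\Sigma^{1/2}$, then for a
standard Wishart matrix $\nu W$,
\[
 \tr(CS)=\sum_i\lambda_iW_{ii},\qquad
 \tr\{(CS)^2\}=\sum_{i,j}\lambda_i\lambda_jW_{ij}^2\ge\sum_i(\lambda_iW_{ii})^2 .
\]
The $W_{ii}$ are independent $\chi^2_\nu/\nu$ variables. By Remark~\ref{rem:two},
\[
 \tr(CS)-z_\alpha\big[2\tr\{(CS)^2\}/\nu\big]^{1/2}\quad\text{and}\quad
 \tr(CS)+\{1/q_\nu(\alpha)-1\}\big[\tr\{(CS)^2\}\big]^{1/2}
\]
are valid lower and upper limits. The dimension may exceed $\nu$.

\section{Conclusion and Discussion}\label{sec:conclusion}

We have shown that a linear combination of normal variances can be bounded with
guaranteed coverage using a critical value that does not depend on the number of
nuisance parameters. We have also shown that the Graybill--Wang upper limit is
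valid at the conventional levels.

The results have two limitations. First, for unequal degrees of freedom and
$0.05<\alpha<1/2$ we have not proved the validity of $U_{\rm GW}$, although
$U_{\rm LR}$ and $U_{\rm C}$ are valid there. Second, Theorem~\ref{thm:eff}(b)
requires all the degrees of freedom to grow. With many mean squares on few
degrees of freedom, as in Section~\ref{sec:example}, the upper limits can be very
conservative. By Theorem~\ref{thm:eff}(a), an improvement in that regime needs a
different statistic and not only a different constant.

\appendix
\section{Appendix}

Below, $\Gamma_i=a_iV_i$, so that the $\Gamma_i$ are independent gamma variables
with shapes $a_i$ and unit scale. The letter $Z$ denotes a standard normal
variable independent of them. Products and quotients of vectors are taken
coordinatewise.

\subsection{Proof of Theorem \ref{thm:half}}

We write the probability as an integral along a path of steepest descent. This
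device is classical; see \citet{zol} for stable laws, \citet{temme} for the
incomplete gamma function, and \citet{rice} for quadratic forms. We use it to
compare the path of a weighted sum with the path of a single gamma variable.

Let $Q=\sum_i\beta_i\Gamma_i-\ell$ with all $\beta_i\ne0$, and assume that
$\mathbb EQ>0$ and $P(Q<0)>0$. With principal logarithms, define
\[
 \Psi(t)=\sum_ia_i\log(1+\beta_it)-\ell t .
\]
On the real interval where all $1+\beta_it>0$ we have
$e^{-\Psi(t)}=\mathbb Ee^{-tQ}$. There $\Psi$ is strictly concave, and the two
assumptions imply that it has its maximum at an interior point $t_0>0$.

\begin{lem}\label{lem:path}
The set $\{t:\operatorname{Im}t>0,\ \operatorname{Im}\Psi(t)=0\}$ is a smooth curve
from $t_0$ to infinity, along which $\Psi$ increases strictly to $\infty$. Let
$\eta(E)\in(0,\pi)$ be the argument of the point on it with $\Psi(t)=E$, and put
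$\eta(E)=0$ for $E\le\Psi(t_0)$. Then
\begin{equation}\label{eq:rep}
 P(Q\le0)=\frac1\pi\int_0^\infty\eta(E)e^{-E}\,dE .
\end{equation}
\end{lem}

\begin{proof}
Write $t=x+\mathrm iy$, and let $A_+$ and $A_-$ be the sums of the $a_i$ over
positive and negative $\beta_i$. For $y>0$, the derivative
$\Psi'(t)=\sum_ia_i/(t+1/\beta_i)-\ell$ has negative imaginary part. Hence
$\operatorname{Im}\Psi$ decreases strictly in $x$, from $\pi A_+-\ell y$ to
$-\pi A_--\ell y$. The assumptions give $A_+>0$ if $\ell\ge0$, and $A_->0$ if
$\ell\le0$. So there is a unique zero $x(y)$ precisely for $0<y<y_*$, where $y_*$
equals $\pi A_+/\ell$, $\infty$ or $\pi A_-/|\ell|$ according as $\ell$ is
positive, zero or negative.

The function $\operatorname{Im}\Psi/y$ extends analytically to $y=0$ near $x=t_0$,
with value $\Psi'(x)$. By the implicit function theorem, $x(y)$ is smooth on
$[0,y_*)$ with $x(0)=t_0$. If $\ell>0$, then
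$\operatorname{Im}\Psi(x+\mathrm iy_*)<0$ for every $x$, so $x(y)\to-\infty$ as
$y\to y_*$. Similarly $x(y)\to\infty$ if $\ell<0$. In all cases $|t|\to\infty$ and
$\ell x$ is bounded above along the curve, so $\Psi\to\infty$. Since
$\Psi'\ne0$, the real function $\Psi$ is strictly monotone along the curve.

The inversion formula and conjugate symmetry give
\[
 P(Q\le0)=\frac1\pi\operatorname{Im}\int_{t_0}^{t_0+\mathrm i\infty}e^{-\Psi(t)}\frac{dt}t .
\]
On an arc of $|t|=R$ in the upper half-plane joining the vertical line to the
curve, $\ell x$ is bounded above uniformly in $R$. Hence
$|e^{-\Psi}|=O(R^{-A_+-A_-})$ there, and the line may be replaced by the curve.
On the curve the imaginary part of the integrand is $e^{-E}d\eta$. Integration by
parts gives \eqref{eq:rep}.
\end{proof}

At a point $t=x+\mathrm iy$ of the curve, put
\[
 \varphi_i=|\arg(1+\beta_it)|\in(0,\pi),\qquad v_i=\frac{\varphi_i}{|\beta_i|y}>0 .
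\]
The imaginary and real parts of $1+\beta_it$ give
$|1+\beta_it|=\varphi_i/(v_i\sin\varphi_i)$ and
$\beta_ixv_i=\varphi_i\cot\varphi_i-v_i$. The equations
$\operatorname{Im}\Psi=0$, $\operatorname{Re}\Psi=E$ and $\cot\eta=x/y$ therefore become
\begin{equation}\label{eq:three}
 \sum_ia_i\beta_iv_i=\ell,\qquad
 E=\sum_ia_i\{D(v_i)+T(\varphi_i)\},\qquad
 v_i=\varphi_i\{\cot\varphi_i-\sgn(\beta_i)\cot\eta\},
\end{equation}
where $T(\varphi)=1-\varphi\cot\varphi+\log(\varphi/\sin\varphi)$.

\begin{lem}\label{lem:ratio}
The function $T$ is increasing on $(0,\pi)$, with $T(\varphi)\ge\varphi^2/2$ and
$T(\varphi)\sim\varphi^2/2$ as $\varphi\to0$. Fix $\eta\in(0,\pi)$ and let
$v_\eta(\varphi)=\varphi(\cot\varphi-\cot\eta)$. The set of $\varphi\in(0,\eta)$
with $v_\eta(\varphi)<1$ is an interval. On it, $v_\eta$ is strictly decreasing
and $T(\varphi)/D(v_\eta(\varphi))$ is nonincreasing.
\end{lem}

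\begin{proof}
Let $g=1-\varphi\cot\varphi$ and $M=\varphi^2/\sin^2\varphi>1$. The series
$g=\varphi^2/3+\cdots$ has only even powers, with positive coefficients. Since
$\varphi T'=\varphi g'+g$, the claims about $T$ follow. Also
$M-1+g=\varphi g'\ge2g$, so $g\le M-1$. Using
$\sin^2\varphi\ge\varphi^2-\varphi^4/3$, we obtain
\[
 \varphi T'=M-1+2g\le3(M-1)\le M\varphi^2\le2MT .
\]
Write $v=v_\eta(\varphi)$. Then $\varphi v'=v-M$, which is negative when $v\le1$.
Thus $v$ keeps decreasing once it is below one. For $v<1$ we have
$D(v)\le(1-v)^2/(2v)$, and so
\[
 \varphi\frac{d}{d\varphi}\log D(v)=\frac{(1-v)(M-v)}{vD(v)}
 \ge\frac{2(M-v)}{1-v}\ge2M\ge\varphi\frac d{d\varphi}\log T .\qedhere
\]
\end{proof}

We now prove the theorem, first for finite $\nu_0$. Put $a_0=\nu_0/2$ and
$q=q_{\nu_0}(\alpha)$, so that $\kappa=a_0D(q)$. As a reference, take
$Q_0=\Gamma_0-a_0q$ with $\Gamma_0$ of shape $a_0$. Then $P(Q_0\le0)=\alpha$. By
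\eqref{eq:three}, its curve has $v=q$ throughout, and is described by
\[
 \cot\eta=\cot\varphi_0-q/\varphi_0,\qquad E_0=\kappa+a_0T(\varphi_0),\qquad
 0<\varphi_0<\pi .
\]
The first expression decreases strictly from $\infty$ to $-\infty$. Hence
$E_0=E_0(\eta)$ is an increasing function on $(0,\pi)$.

Discard the indices with $b_i=0$, and take $\beta_i=b_i/a_i$ and
$\ell=\min_{\mathcal B_\kappa}b'v$. The vector of ones is interior to
$\mathcal B_\kappa$, so $\mathbb EQ>0$, and we may assume that $P(Q<0)>0$. By
\eqref{eq:rep}, it suffices to show that every point $(\eta,E)$ on the curve of
$Q$ satisfies $E\ge E_0(\eta)$. Indeed, the angle $\eta(E)$ of $Q$ is then at most
that of $Q_0$ for every $E$.

Fix such a point, let $\varphi_0$ solve $v_\eta(\varphi_0)=q$, and put
$r=T(\varphi_0)/D(q)$. Then $E_0(\eta)=(1+r)\kappa$. Define $w_i=v_i$ if
$b_i(1-v_i)>0$, and $w_i=1$ otherwise. Since $b'w\le b'v=\ell$, the point $w$ is
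not interior to $\mathcal B_\kappa$, that is, $\sum_ia_iD(w_i)\ge\kappa$. We claim that
\begin{equation}\label{eq:each}
 a_i\{D(v_i)+T(\varphi_i)\}\ge(1+r)\min\{\kappa,\,a_iD(w_i)\}\quad\text{for every }i .
\end{equation}
This is trivial if $w_i=1$. There are three other cases.
\begin{enumerate}
\item If $b_i>0$ and $q\le v_i<1$, then $v_i=v_\eta(\varphi_i)$.
Lemma~\ref{lem:ratio} gives $\varphi_i\le\varphi_0$ and $T(\varphi_i)\ge rD(v_i)$.
\item If $b_i>0$ and $v_i<q$, then $\varphi_i>\varphi_0$. As $a_i\ge a_0$, the left
side of \eqref{eq:each} is at least $a_0\{D(q)+T(\varphi_0)\}=(1+r)\kappa$.
\item If $b_i<0$ and $v_i>1$, then
$\varphi_i\cot\eta=v_i-\varphi_i\cot\varphi_i\ge v_i-1>0$. Since
$D(v_i)\le(v_i-1)^2/2$, we get $T(\varphi_i)/D(v_i)\ge\tan^2\eta$. Moreover
$\eta<\pi/2$, so $v_\eta<1$ on all of $(0,\eta)$, and Lemma~\ref{lem:ratio} gives
$r\le\lim_{\varphi\to0}T(\varphi)/D(v_\eta(\varphi))=\tan^2\eta$.
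\end{enumerate}
Summing \eqref{eq:each} gives $E\ge(1+r)\kappa$, as required.

If $\nu_0=\infty$, then no $b_i$ is positive, and the result just proved holds
with any finite $\nu$ in place of $\nu_0$. For $\alpha<\alpha'<1/2$ and large
$\nu$ we have $\kappa_\nu(\alpha')<\kappa_\infty(\alpha)$. The probability is
therefore at most $\alpha'$, and we let $\alpha'\downarrow\alpha$. \qed

\subsection{Proof of Theorem \ref{thm:lr} and Corollary \ref{cor:closed}}

Fix $\theta$. Since $U_{\rm LR}(X)=\max_{w\in\mathcal B_\kappa}\psi(X/w)$, the limit
fails exactly when $V$ belongs to
\[
 \mathcal R=\bigcap_{w\in\mathcal B_\kappa}
 \{v\in(0,\infty)^k:\psi(\theta v/w)<\psi(\theta)\}.
\]
We may assume that $\mathcal R$ is nonempty. It is convex by quasi-convexity, and
taking $w=v$ shows that it is disjoint from $\mathcal B_\kappa$. Hence there is
$b\ne0$ such that $b'v\le\min_{w\in\mathcal B_\kappa}b'w$ for all $v\in\mathcal R$.
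If $\nu_i<\nu_0$, then increasing the $i$th coordinate of a point of $\mathcal R$
keeps it in $\mathcal R$, which forces $b_i\le0$. Theorem~\ref{thm:half} now gives
$P(V\in\mathcal R)\le\alpha$.

For the corollary, note that for $\delta>-1$,
\begin{equation}\label{eq:D}
 D\Big(\frac1{1+\delta}\Big)=\int_0^\delta\frac{u\,du}{(1+u)^2}
 =\delta^2\int_0^1\frac{u\,du}{(1+\delta u)^2}.
\end{equation}
The last integral is decreasing in $\delta$ and equals $1/2$ at zero. Let
$w\in\mathcal B_\kappa$ and $\delta_i=1/w_i-1$. If $c_i>0$, then $\delta_i\le M_i$.
It follows from \eqref{eq:D} that $\delta_i^2\le M_i^2a_iD(w_i)/\kappa$ whenever
$c_i\delta_i>0$, for either sign of $c_i$. The Cauchy--Schwarz inequality gives
$\sum_ic_iX_i/w_i-\hat\gamma=\sum_ic_iX_i\delta_i\le U_{\rm C}-\hat\gamma$. \qed

\subsection{Proof of Theorem \ref{thm:eff}}

(a) Choose $j$ with $c_j>0$ and $\nu_j=\nu_0$. Set $\theta_j=1$ and let the other
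$\theta_i$ tend to zero. Then $\gamma\to c_j$, and both limits converge almost
surely to $c_jV_j/q$, where $q\le1$ solves $a_jD(q)=\kappa$. The coverage tends
to $P(V_j\ge q)$. This equals $1-\alpha$ for $\kappa=\kappa_{\nu_0}(\alpha)$, and
is smaller for smaller $\kappa$.

(b) We have $2\kappa\to z_\alpha^2$, and $\max_i|1/w_i-1|\to0$ uniformly on
$\mathcal B_\kappa$. By \eqref{eq:D}, in the coordinates $\delta_i=1/w_i-1$ the set
$\mathcal B_\kappa$ lies between two ellipsoids
$\sum_ia_i\delta_i^2\le z_\alpha^2\{1\pm o(1)\}$. Likewise
$a_iM_i^2=z_\alpha^2\{1+o(1)\}$. These error terms are bounded in terms of
$\alpha$ and $\min_i\nu_i$ only, which proves the first claim.

Let $s^2=\operatorname{Var}\hat\gamma$. The ratio $\hat s^2/s^2$ is a weighted average
of the $V_i^2$, so it tends to one in $L^1$. The variable $(\hat\gamma-\gamma)/s$
is a weighted sum of independent centered $\chi^2_1$ variables, each contributing
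at most $1/\min_i\nu_i$ to its variance. Lyapunov's theorem thus applies along
every sequence of $(k,c,\theta)$, which proves the second claim. \qed

\subsection{Proof of Theorem \ref{thm:gw}}

We again reduce the problem to a weighted sum of the $V_i$, which we now bound
stochastically from below by a normal variable. Its large terms are replaced by
tangents to their quantile functions (Lemma~\ref{lem:quant}), and its small terms
are treated together (Lemma~\ref{lem:ou}). Lemma~\ref{lem:tau} shows that every
term can be handled in one of these two ways.

For $V\sim\chi_\nu^2/\nu$ and $a=\nu/2$, let $v(s)$ be the $\Phi(-s)$ quantile of
$V$, and put $h(s)=1/v(s)-1$. Subscripts refer to $\nu=\nu_i$, so that
$H_i=h_i(z_\alpha)$. The convexity statements in the next lemma are instances of
the convex ordering of \citet{vz}; we include the short proof.

\begin{lem}\label{lem:quant}
The functions $v$, $-\log v$ and $h$ are convex on $\mathbb R$, and
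\begin{equation}\label{eq:slope}
 \frac d{ds}\,aD(v(s))=-av'(s)h(s)\ge s .
\end{equation}
In particular, $h(s)>0$ and $aD(v(s))\ge s^2/2$ for $s>0$.
\end{lem}

\begin{proof}
Let $f$ and $F$ be the density and c.d.f.\ of either $V$ or $-\log V$. Suppose
that $F^{-1}\circ\Phi$ is not convex. Raising a suitable chord slightly gives a
normal c.d.f.\ $F_0$ such that $F-F_0$ takes the signs $+,-,+$ in this order. If
$f_0$ is its density, then $f-f_0$ takes the signs $+,-,+,-$, at points in the
support of $f$. Hence $\{\log(f/f_0)\}''$ is positive at some point and negative
at a later one. But this derivative is a positive constant minus $(a-1)/x^2$ for
$V$, and a positive constant minus $ae^{-x}$ for $-\log V$. Neither can change
sign from positive to negative.

Thus $v$, $y=-\log v$ and $h=e^y-1$ are convex. The change of variables formula
shows that $e^{-s^2/2}$ is proportional to $e^{-aD(v(s))}y'(s)$. Taking
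logarithmic derivatives gives $\{aD(v)\}'=s+y''/y'\ge s$.
\end{proof}

\begin{lem}\label{lem:ou}
Let $S=\sigma_0Z+\sum_i\beta_i\Gamma_i$ with $\sigma_0\ge0$ and $\beta_i>0$. Put
$\omega_i=\beta_i/(1+\beta_i)$ and $\sigma^2=\sigma_0^2+\sum_ia_i\omega_i^2$, and
assume that $\sigma>0$. Then $S$ is stochastically at least as large as
$\mathsf N(\mu,\sigma^2)$, where
$\mu=\sum_ia_i(\omega_i+\omega_i^2-\omega_i^3/\sigma^2)$.
\end{lem}

\begin{proof}
We use the Ornstein--Uhlenbeck process with gamma marginals \citep[see][]{bns},
with a Brownian part added. Let $dY_t=-Y_t\,dt+\sqrt2\sigma_0\,dB_t+dJ_t$, where
for each $i$ the process $J$ has exponential jumps of mean $\beta_i$ at rate
$a_i$. Then $Y_t$ converges in law to $S$, and its generator is
\[
 \mathcal LF(x)=-xF'(x)+\sigma_0^2F''(x)
 +\sum_ia_i\int_0^\infty F'(x+y)e^{-y/\beta_i}\,dy .
\]
Let $F$ be smooth and nondecreasing with $F'$ of compact support, and put
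$F_t(x)=\mathbb E\{F(Y_t)\mid Y_0=x\}$. Since $Y_t-e^{-t}Y_0$ is independent of
$Y_0$, the function $F_t$ is nondecreasing with bounded derivatives. Let $Y_0$
have the $\mathsf N(\mu,\sigma^2)$ density $p$, and write $\xi=(x-\mu)/\sigma^2$.
The backward equation, integration by parts and a shift of variable give
\[
 \frac d{dt}\mathbb EF(Y_t)=\int F_t'(x)p(x)\Big\{-x+\sigma_0^2\xi
 +\sum_ia_i\int_0^\infty e^{\xi y-y^2/(2\sigma^2)}e^{-y/\beta_i}\,dy\Big\}dx .
\]
Apply $e^w\ge e^{-y}(1+y+w)$ with $w=\xi y-y^2/(2\sigma^2)$. As
$1+1/\beta_i=1/\omega_i$, the $i$th inner integral is at least
$\omega_i+\omega_i^2+\xi\omega_i^2-\omega_i^3/\sigma^2$. The expression in braces
is therefore at least $-x+\sigma^2\xi+\mu=0$. Letting $t\to\infty$ gives
$\mathbb EF(Y_0)\le\mathbb EF(S)$.
\end{proof}

The following lemma is proved in Appendix~\ref{app:tau}. It is the source of the
restriction $\alpha\le0.05$, which gives $z_\alpha\ge1.64$.

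\begin{lem}\label{lem:tau}
For each positive integer $\nu$ there is $\tau\in(0,1/2]$ such that for every
$z\ge1.64$, with $H=h(z)$,
\begin{align}
 v(s)&\ge\frac1{1+sH/z}&&\text{for }\tau\le s\le z,\label{eq:large}\\
 (1-\omega)\Big(1-\frac{\omega^2}{2.4}\Big)&\ge\frac1{1+\sqrt a\,\omega H/z}
 &&\text{for }0\le\omega\le1-v(\tau).\label{eq:small}
\end{align}
\end{lem}

\paragraph{Reduction to a weighted sum}
The infimum in Theorem~\ref{thm:gw} is at most $1-\alpha$, as in the proof of
Theorem~\ref{thm:eff}(a). For the reverse inequality, fix $\theta$, write
$z=z_\alpha$, and define the convex subsets of $(0,\infty)^k$
\[
 \mathcal G=\Big\{w:\sum_i(1/w_i-1)_+^2/H_i^2\le1\Big\},\qquad
 \mathcal R=\{w:U_{\rm GW}(\theta w)<\gamma\}.
\]
They are disjoint, because for $w\in\mathcal G$,
\[
 \gamma-\sum_ic_i\theta_iw_i\le\sum_ic_i\theta_iw_i(1/w_i-1)_+
 \le\Big\{\sum_i(H_ic_i\theta_iw_i)^2\Big\}^{1/2}.
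\]
Hence $\mathcal R\subset\{w:b'w\le\ell\}$ for some $b\ne0$, where
$\ell=\inf_{\mathcal G}b'w>-\infty$. Increasing a coordinate preserves membership
in $\mathcal G$, so all $b_i\ge0$. We discard the indices with $b_i=0$. Let $\zeta$
be the $\alpha$ quantile of $b'V$. It suffices to find $u$ with nonnegative
entries such that
\begin{equation}\label{eq:goal}
 \|u\|\le1\qquad\text{and}\qquad\zeta\ge\sum_i\frac{b_i}{1+u_iH_i},
\end{equation}
since the last sum is at least $\ell$.

\paragraph{Normal lower bounds}
For $\lambda>0$ put $\beta_i=\lambda b_i/a_i$ and $\omega_i=\beta_i/(1+\beta_i)$.
Let $s_i=s_i(\lambda)>0$ solve
\[
 -\lambda b_iv_i'(s_i)=s_i .
\]
Since $-v_i'$ is positive and nonincreasing, $s_i(\lambda)$ increases continuously
from $0$ to $\infty$. By \eqref{eq:slope} we have $\beta_i\le h_i(s_i)$, that is,
\begin{equation}\label{eq:omega}
 \omega_i\le1-v_i(s_i).
\end{equation}
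Call a pair $(\lambda,I)$ \emph{admissible} if $s_i\ge\tau_i$ for $i\in I$ and
$s_i\le\tau_i$ for $i\notin I$. For such a pair define
\[
 \sigma_i=s_i\quad(i\in I),\qquad
 \sigma_i=\sqrt{a_i}\,\omega_i\quad(i\notin I),\qquad
 \sigma^2=\sum_i\sigma_i^2 .
\]
Write $V_i=v_i(Z_i)$ with independent standard normal $Z_i$. For $i\in I$,
convexity gives $\lambda b_iV_i\ge\lambda b_iv_i(s_i)+s_i^2-s_iZ_i$. We then apply
Lemma~\ref{lem:ou} to the remaining terms, with $\sigma_0^2=\sum_{i\in I}s_i^2$.
This shows that $\lambda\zeta\ge\mu-z\sigma$, where
\[
 \mu-\sigma^2=\sum_{i\in I}\lambda b_iv_i(s_i)
 +\sum_{i\notin I}\lambda b_i(1-\omega_i)\Big(1-\frac{\omega_i^2}{\sigma^2}\Big).
\]
Here we used $a_i\omega_i=\lambda b_i(1-\omega_i)$. If $\sigma^2\ge2.4$ and
$s_i\le z$ for all $i\in I$, then \eqref{eq:omega} and Lemma~\ref{lem:tau} give
\begin{equation}\label{eq:mu}
 \mu-\sigma^2\ge\sum_i\frac{\lambda b_i}{1+\sigma_iH_i/z}.
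\end{equation}

\paragraph{Choosing the scale}
Increase $\lambda$ from $0$ to $\infty$, starting with $I$ empty. Move each index
into $I$ when $s_i=\tau_i$, one at a time in case of ties. All the resulting pairs
are admissible. The quantity $\sigma$ starts at zero, is continuous between moves,
and tends to infinity. A move raises $\sigma^2$ by at most $\tau_i^2\le1/4$.

If some pair has $\sigma=z$, then \eqref{eq:mu} applies and gives \eqref{eq:goal}
with $u_i=\sigma_i/z$. Otherwise, some move changes $\sigma$ from
$\sigma^{(0)}<z$ to $\sigma^{(1)}>z$ at a fixed $\lambda$. Both pairs have
$\sigma^2\ge z^2-1/4>2.4$. Both also have $s_i\le z$ on $I$, since the old indices
satisfy $s_i\le\sigma^{(0)}$ and the new one satisfies $s_i\le1/2$. Thus
\eqref{eq:mu} holds for both.

Let a bar denote the weighted average over these two pairs for which
$\overline\sigma=z$, and put $u_i=\overline{\sigma_i}/z$. The triangle inequality
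gives $\|u\|\le1$. By \eqref{eq:mu} and two applications of Jensen's inequality,
\[
 \lambda\zeta\ge\overline\mu-z^2\ge\overline{\mu-\sigma^2}
 \ge\sum_i\frac{\lambda b_i}{1+u_iH_i}.
\]
This proves \eqref{eq:goal}. \qed

\subsection{Proof of Lemma \ref{lem:tau}}\label{app:tau}

Let $z_0=1.64$ and $K=\sqrt a\,h(z_0)/z_0$, and define
\[
 W(\omega)=\frac1\omega\Big\{\frac1{(1-\omega)(1-\omega^2/2.4)}-1\Big\}
 =1+\frac{17}{12}\omega+\frac{17}{12}\omega^2+\frac{229}{144}\omega^3+\cdots .
\]
This series has positive coefficients. It suffices to find $\tau\in(0,1/2]$ with
\begin{equation}\label{eq:suff}
 \sqrt a\,h(\tau)/\tau\le K\qquad\text{and}\qquad W(1-v(\tau))\le K .
\end{equation}
Indeed, the convex function $\sqrt a\,h(s)-Ks$ is then nonpositive at $\tau$ and
zero at $z_0$, so $\sqrt a\,H/z\ge K$ for $z\ge z_0$. This gives \eqref{eq:small}.
It also gives $h(s)\le sH/z$ at $s=\tau$, and hence on $[\tau,z]$ by convexity,
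which is \eqref{eq:large}.

\paragraph{The case $\nu=1$}
Here $V$ has the law of $Z^2$. Choose $\tau$ with $v(\tau)=1/4$. Since
$P(|Z|\le1/2)=0.3829\ldots$, we have $0.29<\tau<0.30$. The left sides in
\eqref{eq:suff} are less than $8$ and $6$. On the other hand,
$P(|Z|\le0.07)>0.055>\Phi(-z_0)$, so $v(z_0)<0.0049$ and $K>80$.

\paragraph{The case $\nu\ge2$}
Put $\varepsilon=a^{-1/2}\in(0,1]$ and
\[
 N(\varepsilon)=1+\varepsilon+0.8\varepsilon^2+0.6\varepsilon^3+0.6\varepsilon^4 .
\]
We show that $K\ge N(\varepsilon)$, and that both left sides in \eqref{eq:suff}
are at most $N(\varepsilon)$.

Let $P(\rho)=\rho+\frac23\rho^2+\frac13\rho^3+\frac16\rho^4+\frac1{15}\rho^5$. The
coefficients of $PP'/\rho$, and the first nine coefficients of $(1+P)^2$, are
\[
 1,\ 2,\ \tfrac{20}9,\ \tfrac{35}{18},\ \tfrac75,\ \tfrac7{10},\ \tfrac{13}{45},\
 \tfrac1{10},\ \tfrac1{45}
 \qquad\text{and}\qquad
 1,\ 2,\ \tfrac73,\ 2,\ \tfrac{13}9,\ \tfrac{41}{45},\ \tfrac7{15},\ \tfrac15,\
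 \tfrac{13}{180}.
\]
Hence $PP'/(1+P)^2\le\rho$ for $\rho\ge0$, and \eqref{eq:D} gives
$D(1/(1+P(\rho)))\le\rho^2/2$. By Lemma~\ref{lem:quant},
$h(z_0)\ge P(z_0\varepsilon)$. Therefore
\[
 K\ge1+1.09\varepsilon+0.89\varepsilon^2+0.73\varepsilon^3+0.48\varepsilon^4
 \ge N(\varepsilon).
\]

Next we bound $v$ from below by the cube-root transformation, in the form used by
\citet{mt}. Let $d=a-1/3$ and $Y=3\sqrt d\,\{(aV/d)^{1/3}-1\}$. Consider the ratio
of the density of $Y$ to the standard normal density at $x=3\sqrt d\,(w-1)$, for
$w>0$. Its logarithm has derivative $3d(1-w)^3/w$ with respect to $w$, so the
ratio is nondecreasing on $x<0$. The median of $aV$ exceeds $d$ \citep{cr}, so
$P(Y\le0)\le1/2$. It follows that $P(Y\le-s)\le2\Phi(-s)P(Y\le0)\le\Phi(-s)$ for
$s\ge0$. Taking $\tau=\frac12(1-\varepsilon^2/3)^{1/2}$, we obtain
\[
 v(\tau)\ge\frac da\Big(1-\frac\tau{3\sqrt d}\Big)^3
 =\Big(1-\frac{\varepsilon^2}3\Big)\Big(1-\frac\varepsilon6\Big)^3=:\underline v .
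\]
Expanding the product shows that
$(1-\underline v)/\varepsilon\le\frac12+\frac14\varepsilon-\frac18\varepsilon^2\le\frac58$.
The left sides in \eqref{eq:suff} are therefore at most
\[
 \frac{2(1/\underline v-1)}{\varepsilon(1-\varepsilon^2/3)^{1/2}}
 =1+\varepsilon+\frac{16}{27}\varepsilon^2+\frac{113}{216}\varepsilon^3+\cdots
 \qquad\text{and}\qquad W(5\varepsilon/8).
\]
Both are power series $\sum_nf_n\varepsilon^n$ with $f_n\ge0$. In both,
$f_0,\ldots,f_3$ are at most the corresponding coefficients of $N$. Their values
at $\varepsilon=1$ are $3.89\ldots$ and $3.49\ldots$, which are below $N(1)=4$.
Hence each is at most
\[
 4\varepsilon^4+\sum_{n=0}^3f_n(\varepsilon^n-\varepsilon^4)\le N(\varepsilon),
\]
and \eqref{eq:suff} follows. \qed

\end{document}
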